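# A short proof of the zero-dispersion limit for the Benjamin–Ono equation on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mæhlen identified the zero-dispersion limit of the periodic Benjamin–Ono equation for bounded initial data. We give a short proof of his theorem, in which one telescoping sum replaces the series expansions, the combinatorics and the approximation argument. The underlying commutator identity also extends the theorem to all square-integrable data, a case that he left open.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $D=-i\partial_x$. Let $u^\varepsilon\in C(\mathbb R,L^2(\mathbb T,\mathbb R))$ be the solution of

$$\partial_tu^\varepsilon+\partial_x\big((u^\varepsilon)^2-\varepsilon|D|u^\varepsilon\big)=0,\qquad u^\varepsilon(0)=u_0^\varepsilon. \tag{1}$$

We assume throughout that $u_0^\varepsilon\to u_0$ in $L^2(\mathbb T,\mathbb R)$ as $\varepsilon\downarrow0$. The main case is $u_0^\varepsilon=u_0$. Define

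$$v(t,x)=\int_{\mathbb R}\chi\big(u_0(x-2ty),y\big)\,dy,\qquad \chi(u,y)=\mathbf 1_{u>y>0}-\mathbf 1_{u<y<0}.$$

This is Brenier's transport-collapse map for Burgers' equation [2].

**Theorem 1** (Mæhlen [9, Theorem 1.1 and Remark 2.4]). *Let $u_0\in L^\infty(\mathbb T,\mathbb R)$. Then $v(t)\in L^2(\mathbb T)$ for all $t$, and for every $\varphi\in L^2(\mathbb T)$,*

$$\lim_{\varepsilon\to0}\langle u^\varepsilon(t),\varphi\rangle=\langle v(t),\varphi\rangle\qquad\text{locally uniformly in }t\in\mathbb R.$$

**Theorem 2.** *The same conclusion holds for every $u_0\in L^2(\mathbb T,\mathbb R)$.*

### Previous results

On the line, Miller and Xu [10] found the limit for bell-shaped data, as the alternating sum of the branches of the multivalued Burgers solution. Gérard [7] used his explicit solution formula [6] to treat all data in $L^2\cap L^\infty(\mathbb R)$. Chen [3] extended this to locally bounded $L^2$ data of sublinear growth.

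On the circle, Gassot [4, 5] identified the limit for classes of bell-shaped data. In [5] she also deduced from the explicit formula that a weak limit exists for all bounded data. Mæhlen [9] identified that limit, and to my knowledge his is the only previous proof of Theorem 1. It also covers locally semibounded data, but leaves general $L^2$ data open [9, Remark 2.3].

### What is new

Given the explicit formula, the difficulty in Theorem 1 is one identity for Toeplitz operators, Proposition 3 below. The proof in [9, Sections 3.1–3.2] has four stages:

1. For $H^1$ data, expand both sides into multiple series of products of shifts.
2. Characterize the products that do not vanish.
3. Count them over cyclic permutations, using a two-sequence generalization of Raney's lemma.
4. Pass to bounded data by approximation.

We need none of these stages. One side of the identity is the trace of a finite-rank commutator, and that trace telescopes to the other side. The argument applies directly to bounded measurable data. The only outside results used are (A)–(C) below, all of which are also inputs to [9].

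The proof of Theorem 1 is complete in Section 3. Theorem 2 is new, as far as I know, and is proved separately in Section 4.

## 2. Background and reduction

Write $\langle f,g\rangle=\frac1{2\pi}\int_{\mathbb T}f\bar g\,dx$, with norm $\|\cdot\|$. Put $e_n=e^{inx}$ and $\hat f(n)=\langle f,e_n\rangle$. Let $\Pi$ be the orthogonal projection onto $L^2_+=\overline{\operatorname{span}}\{e_n:n\ge0\}$. On $L^2_+$ define

$$T_bf=\Pi(bf),\qquad S=T_{e_1},\qquad S^*=T_{e_{-1}}.$$

Then $S^*S=I$, $\;I-SS^*=\langle\cdot,1\rangle1$ and $S^*T_bS=T_b$. Hence we have the classical identity

$$[S^*,T_b]=S^*T_b(I-SS^*)=\langle\cdot,1\rangle\,S^*\Pi b. \tag{2}$$

It holds on $L^2_+$ if $b\in L^\infty$, and on $H^1_+=H^1\cap L^2_+$ if $b\in L^2$.

We only take traces of finite-rank operators. If $R=\sum_j\langle\cdot,g_j\rangle h_j$ is a finite sum and $(\phi_n)$ is any orthonormal basis, then Parseval and Cauchy–Schwarz give

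$$\operatorname{Tr}R=\sum_n\langle R\phi_n,\phi_n\rangle=\sum_j\langle h_j,g_j\rangle,\qquad \sum_n|\langle R\phi_n,\phi_n\rangle|\le\sum_j\|g_j\|\,\|h_j\|. \tag{3}$$

We use three published results.

**(A) Well-posedness** (Molinet [11]). Equation (1) is globally well posed in $L^2(\mathbb T,\mathbb R)$. Its solutions satisfy (1) in the sense of distributions, and they conserve the mean and the $L^2$ norm.

**(B) The explicit formula** (Gérard [6, Theorem 3 and Remark 1], applied to $\varepsilon^{-1}u^\varepsilon(t/\varepsilon)$). With $L_\varepsilon=\varepsilon D-T_{u_0^\varepsilon}$,

$$\hat u^\varepsilon(t,k)=e^{i\varepsilon kt}\big\langle(e^{2itL_\varepsilon}S^*)^k\,\Pi u_0^\varepsilon,1\big\rangle,\qquad k\ge0. \tag{4}$$

The operator $L_\varepsilon$ is self-adjoint on $H^1_+$, has compact resolvent, and has $\operatorname{span}\{e_n:n\ge0\}$ as a core. These properties follow from the Kato–Rellich theorem, since $\|T_bf\|\le\|b\|\,\|f\|_\infty\le\eta\|Df\|+C_{\eta,b}\|f\|$ for every $\eta>0$.

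**(C) Strong convergence** ([12, Theorems VIII.25(a) and VIII.20(b)]). Let $H_j$ and $H$ be self-adjoint operators with a common core, and suppose that $H_jf\to Hf$ for every $f$ in that core. Then $h(H_j)\to h(H)$ strongly for every bounded continuous $h:\mathbb R\to\mathbb C$.

### Reduction to one Fourier coefficient

Let $u_0\in L^2$. The integrand defining $v(t)$ is integrable on $\mathbb T\times\mathbb R$, since $\int|\chi(u,y)|\,dy=|u|$. Fubini's theorem and a translation in $x$ give

$$\hat v(t,k)=\frac1{2\pi}\int_{\mathbb T}e^{-ikx}\int_0^{u_0(x)}e^{-2itky}\,dy\,dx=\frac{\langle e^{-2itku_0},e_k\rangle}{-2itk}, \tag{5}$$

where the second equality requires $tk\ne0$. For both theorems it suffices to prove

$$\hat u^\varepsilon(t,k)\to\hat v(t,k)\qquad\text{for each fixed }t\neq0\text{ and }k\ge1. \tag{6}$$

Indeed, if $t=0$ or $k=0$, this convergence just says that $\hat u_0^\varepsilon(k)\to\hat u_0(k)$. Negative $k$ follow by conjugation.

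From now on we consider only small $\varepsilon\le1$, so that $\|u^\varepsilon(t)\|=\|u_0^\varepsilon\|\le M:=\|u_0\|+1$. By (1),

$$|\partial_t\hat u^\varepsilon(t,k)|\le|k|M^2+k^2M,$$

so pointwise convergence in $t$ is automatically locally uniform. Fatou's lemma applied to the Fourier coefficients gives $\|v(t)\|\le M$. Approximating $\varphi$ by trigonometric polynomials completes the reduction.

## 3. Proof of Theorem 1

**Proposition 3.** *Let $b\in L^\infty(\mathbb T,\mathbb R)$, $s\in\mathbb R$ and $k\ge1$. Put $T=T_b$ and $A=e^{isT}S^*$. Then*

$$isk\,\langle A^k\Pi b,1\rangle=\langle e^{iskb},e_k\rangle .$$

*Proof.* We show that both sides equal the limit of $a_n=\langle A^ke_n,e_n\rangle$ as $n\to\infty$.

*The left side.* Since $e^{isT}$ commutes with $T$, (2) gives $[A,T]=\langle\cdot,1\rangle A\Pi b$. By the Leibniz rule,

$$R:=[A^k,T]=\sum_{j=0}^{k-1}\langle\cdot,A^{*j}1\rangle\,A^{k-j}\Pi b,\qquad\text{so}\qquad \operatorname{Tr}R=k\,\langle A^k\Pi b,1\rangle .$$

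The key observation is that conjugation by $S$ and conjugation by $e^{isT}$ have the same effect on $A^k$:

$$S^*A^kS=(S^*e^{isT})^k=e^{-isT}A^ke^{isT}.$$

Since $\frac{d}{dr}\big(e^{-irT}A^ke^{irT}\big)=ie^{-irT}Re^{irT}$, it follows that

$$a_{n+1}-a_n=\big\langle(S^*A^kS-A^k)e_n,e_n\big\rangle=i\int_0^s\big\langle Re^{irT}e_n,e^{irT}e_n\big\rangle\,dr .$$

For each $r$, the vectors $e^{irT}e_n$, $n\ge0$, form an orthonormal basis of $L^2_+$. By (3) we may sum over $n$ under the integral, and the sum is $\operatorname{Tr}R$. Also $a_0=0$, because $S^*1=0$. Therefore

$$\lim_{n\to\infty}a_n=is\operatorname{Tr}R=isk\,\langle A^k\Pi b,1\rangle .$$

*The right side.* For a bounded operator $X$ on $L^2_+$, define $X^{(n)}$ on $L^2(\mathbb T)$ by $X^{(n)}f=e_{-n}X\Pi(e_nf)$. Then

$$(XY)^{(n)}=X^{(n)}Y^{(n)},\qquad\|X^{(n)}\|\le\|X\|,\qquad\langle Xe_n,e_n\rangle=\langle X^{(n)}1,1\rangle. \tag{7}$$

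Let $\Pi_n$ be the projection onto frequencies $\ge-n$, so that $\Pi_n\to I$ strongly. Identifying functions with multiplication operators, we have the strong limits

$$T^{(n)}=\Pi_nb\,\Pi_n\to b,\qquad (S^*)^{(n)}=\Pi_ne_{-1}\Pi_n\to e_{-1}.$$

By (7) and the exponential series, $(e^{isT})^{(n)}\to e^{isb}$ strongly. Hence $(A^k)^{(n)}\to e^{iskb}e_{-k}$ strongly, and $a_n\to\langle e^{iskb},e_k\rangle$. ∎

*Proof of Theorem 1.* For $f\in\operatorname{span}\{e_n:n\ge0\}$,

$$\|L_\varepsilon f+T_{u_0}f\|\le\varepsilon\|Df\|+\|u_0^\varepsilon-u_0\|\,\|f\|_\infty\to0 .$$

Since $T_{u_0}$ is bounded and self-adjoint, (C) shows that $e^{2itL_\varepsilon}\to e^{-2itT_{u_0}}$ strongly. Now apply (4), Proposition 3 with $s=-2t$, and (5):

$$\lim_{\varepsilon\to0}\hat u^\varepsilon(t,k)=\big\langle(e^{-2itT_{u_0}}S^*)^k\Pi u_0,1\big\rangle=\frac{\langle e^{-2itku_0},e_k\rangle}{-2itk}=\hat v(t,k).$$

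This is (6). ∎

**Sources.** The passage to the limit in (4) follows [5, 9], and (5) appears in [9]. Recovering the symbol of an operator by shifting to high frequencies is the device of Barría and Halmos [1]. For smooth $b$, Proposition 3 can be read as a case of the Helton–Howe formula for traces of commutators [8]. That formula suggested the proof, but is not used in it.

**The alternating sum.** For completeness, we check that $v$ is the Miller–Xu sum when $u_0\in C^1$ (compare [9, Lemma A.1]). Fix $t$. Sard's theorem, applied to $z\mapsto z+2tu_0(z)$, shows that for almost every $x$ all zeros of $h(y)=y-u_0(x-2ty)$ are simple. Since $h(\pm\infty)=\pm\infty$, we can list them as $y_0<\dots<y_{2N}$, and

$$\{h<0\}=(-\infty,y_0)\cup(y_1,y_2)\cup\dots\cup(y_{2N-1},y_{2N}).$$

For almost every $y$ we have $\chi(u_0(x-2ty),y)=\mathbf 1_{h(y)<0}-\mathbf 1_{y<0}$. Integrating gives $v(t,x)=y_0-y_1+\dots+y_{2N}$.

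## 4. Square-integrable data: proof of Theorem 2

For $u_0\in L^2$, the operator $T_{u_0}$ need not be essentially self-adjoint, so it is unclear whether $e^{2itL_\varepsilon}$ converges. This is the obstacle noted in [9, Remark 2.3]. We avoid it by taking the trace before letting $\varepsilon\to0$. The trace is governed by frequencies of order $1/\varepsilon$, where $L_\varepsilon$ approaches a self-adjoint multiplication operator.

Fix $t$ and $k\ge1$, and write

$$L=L_\varepsilon,\qquad B=e^{2itL}S^*,\qquad w=\Pi u_0^\varepsilon=-L1,\qquad c_\varepsilon=\langle B^kw,1\rangle .$$

By (4), we must show that $c_\varepsilon\to\hat v(t,k)$. For $\delta>0$ put

$$\psi(\lambda)=\max(1-\delta|\lambda|,0),\qquad F=\psi(L)^{1/2},\qquad\tau_\varepsilon=\varepsilon\operatorname{Tr}(FB^kF).$$

The operator $F$ has finite rank because $L$ has compact resolvent. We compute $\tau_\varepsilon$ in two bases. The first computation gives a truncated form of Gassot's trace formula for Fourier coefficients [4], with an error that is uniform in $\varepsilon$.

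### Step 1: an eigenbasis of $L$

Both $B$ and $B^*$ are contractions that preserve $H^1_+=\operatorname{dom}L$. From $[S^*,D]=S^*$ and (2) we get $[B,L]=\varepsilon B-\langle\cdot,1\rangle Bw$ on $H^1_+$. With $g_j=B^{*j}1\in H^1_+$, the Leibniz rule gives

$$[B^m,L]=m\varepsilon B^m-\sum_{j=0}^{m-1}\langle\cdot,g_j\rangle B^{m-j}w,\qquad m\ge0. \tag{8}$$

In particular, $\|[B^m,L]f\|\le m(1+M)\|f\|$ for $f\in H^1_+$. For such $f$ we also have

$$\langle f,Lg_m\rangle=\langle B^mLf,1\rangle=\langle[B^m,L]f,1\rangle-\langle B^mf,w\rangle .$$

Hence $\|Lg_m\|\le(m+1)(1+M)$.

Let $(\phi_p)$ be an orthonormal basis of $L^2_+$ with $L\phi_p=\lambda_p\phi_p$. Then $\langle[B^k,L]\phi_p,\phi_p\rangle=0$, so (8) yields

$$k\varepsilon\langle B^k\phi_p,\phi_p\rangle=\sum_{j=0}^{k-1}\langle B^{k-j}w,\phi_p\rangle\langle\phi_p,g_j\rangle .$$

Multiplying by $\psi(\lambda_p)/k$ and summing over $p$, we obtain

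$$\tau_\varepsilon=\frac1k\sum_{j=0}^{k-1}\langle B^{k-j}w,\psi(L)g_j\rangle .$$

If $\psi(L)$ is replaced by $I$, each inner product becomes $c_\varepsilon$. Since $|1-\psi(\lambda)|\le\delta|\lambda|$, it follows that

$$|\tau_\varepsilon-c_\varepsilon|\le\delta M\max_{0\le j<k}\|Lg_j\|\le\delta kM(1+M). \tag{9}$$

### Step 2: the Fourier basis

Writing the sum over $n$ as the integral of a step function,

$$\tau_\varepsilon=\int_0^\infty\langle FB^kFe_n,e_n\rangle\,d\xi,\qquad n=\lfloor\xi/\varepsilon\rfloor. \tag{10}$$

We let $\varepsilon\to0$ with $\delta$ fixed, and apply dominated convergence.

*Domination.* We have

$$\varepsilon nFe_n=FLe_n+F\Pi(u_0^\varepsilon e_n).$$

Also $\|F\|\le1$ and $\|FLe_n\|\le1/\delta$. Because $\xi\le1+\varepsilon n$, this gives $\xi\|Fe_n\|\le C_\delta:=1+\delta^{-1}+M$. The integrand in (10) is therefore bounded in modulus by

$$\|Fe_n\|^2\le\min(1,C_\delta^2\xi^{-2}),$$

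which is integrable and independent of $\varepsilon$.

*Pointwise limit.* Fix $\xi>0$, so that $n\to\infty$ and $\varepsilon n\to\xi$. On $L^2(\mathbb T)$ consider

$$H_\varepsilon f=e_{-n}L\Pi(e_nf)=\Pi_n(\varepsilon D+\varepsilon n-u_0^\varepsilon)\Pi_nf .$$

This is $L\oplus0$ conjugated by multiplication by $e_n$. It is therefore self-adjoint, with the trigonometric polynomials as a core. For each such polynomial $f$ we have $H_\varepsilon f\to(\xi-u_0)f$ in $L^2$.

The trigonometric polynomials are dense in $L^2(\mathbb T,(1+u_0^2)\,dx)$, since this measure is finite. So they are also a core for the self-adjoint operator of multiplication by $\xi-u_0$. By (C), in the notation of (7),

$$h(L)^{(n)}=\Pi_nh(H_\varepsilon)\to h(\xi-u_0)\quad\text{strongly}$$

for every bounded continuous $h$. Apply this with $h=\psi^{1/2}$ and with $h(\lambda)=e^{2it\lambda}$. Together with (7) and $(S^*)^{(n)}\to e_{-1}$, it gives

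$$\langle FB^kFe_n,e_n\rangle\to\big\langle\psi(\xi-u_0)e^{2itk(\xi-u_0)},e_k\big\rangle .$$

Dominated convergence, Fubini's theorem and the substitution $y=u_0(x)-\xi$ now show that

$$\lim_{\varepsilon\to0}\tau_\varepsilon=\frac1{2\pi}\int_{\mathbb T}e^{-ikx}\int_{-\infty}^{u_0(x)}\psi(y)e^{-2itky}\,dy\,dx. \tag{11}$$

### Step 3: removing the cutoff

Since $\int_{\mathbb T}e^{-ikx}dx=0$, the lower limit $-\infty$ in (11) may be replaced by $0$. By (5) and $|1-\psi(y)|\le\delta|y|$, the right side of (11) then differs from $\hat v(t,k)$ by at most $\frac\delta2\|u_0\|^2$. Combining this with (9),

$$\limsup_{\varepsilon\to0}|c_\varepsilon-\hat v(t,k)|\le\delta\Big(kM(1+M)+\tfrac12\|u_0\|^2\Big).$$

Letting $\delta\to0$ proves (6), and hence Theorem 2. ∎
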